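\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rz}{{\mathbb R}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\cic}{C^\infty_c}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\skp}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Wavelet Bases on Arbitrary Open Sets]
      {Wavelet Bases for Sobolev Spaces\\ on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
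\keywords{Wavelets, Dirichlet conditions, rough domains, fractional powers.}

\begin{abstract}
We construct an orthonormal wavelet basis of $L_2(\Omega)$ in which the norm of
$H^m_0(\Omega)$ is equivalent to a weighted $\ell_2$-norm of the coefficients.
The open set $\Omega\subset\rz^n$ is arbitrary, and all constants depend only on
$n$ and $m$.

The wavelets decay exponentially, and a modification gives a Riesz basis with
compact supports. The construction admits arbitrary nonnegative potentials and,
for $m=1$, magnetic potentials.

An example shows that uniformly H\"older continuous wavelets cannot have this
property on all open sets. As an application we describe the powers of Dirichlet
Laplacians and Schr\"odinger operators in $L_p(\Omega)$, $1<p<\infty$, by wavelet
coefficients.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{5pt}

\section{Introduction}

In 1989 Jaffard and Meyer \cite{JaMe} showed that $L_2(\Omega)$ has an
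orthonormal basis of smooth, exponentially localized wavelets for every open set
$\Omega\subset\rz^n$. Under an additional hypothesis on the boundary, the size of
the coefficients also decides whether a function belongs to $H^m_0(\Omega)$, the
closure of $\cic(\Omega)$ in $H^m$. It is this second property that makes
wavelets useful for elliptic equations. It says that the Dirichlet problem is
diagonal up to constants, and Jaffard \cite{Ja2} used it to obtain Galerkin
systems with bounded condition numbers.

Bases with this property are now available for many classes of sets, for example
smooth compact manifolds with boundary \cite{CiFi}, triangulated domains
\cite{DaSt}, and domains compatible with a dyadic grid \cite{CDD}. Triebel
\cite{Tri} treats domains with a thick exterior. On an arbitrary domain his bases
describe the refined localization spaces, which agree with $H^m_0(\Omega)$ only if
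a Hardy inequality holds. The operator-adapted wavelets of Owhadi and Scovel
\cite{Owh}, \cite{OwSc} allow rough coefficients on a Lipschitz domain.
Constructions from the heat kernel, as in \cite{KePe}, produce frames rather than
bases. All wavelet bases for $H^m_0(\Omega)$ known to us require a condition on
$\Omega$, and it seems to have remained open, even for $m=1$, whether any
condition is necessary.

We shall show that none is. Let $\Omega\subset\rz^n$ be open and $m\in\nz$. We find
an orthonormal basis $(\psi_\nu)$ of $L_2(\Omega)$, consisting of real functions in
$H^m_0(\Omega)$, and dyadic cubes $Q_\nu$ with centers $x_\nu$ and side lengths
$\ell_\nu$, such that
\begin{itemize}
\item[i)] each cube occurs at most $C$ times, and
 $$\int_\Omega e^{c|x-x_\nu|/\ell_\nu}
   \big(|\psi_\nu|^2+\ell_\nu^{2m}|\nabla^m\psi_\nu|^2\big)\,dx\le C;$$
\item[ii)] a function $u\in L_2(\Omega)$ belongs to $H^m_0(\Omega)$ if and only if
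 the following sum is finite, and then
 $$C^{-1}\|\nabla^mu\|^2\le\sum_\nu\ell_\nu^{-2m}|\skp{u}{\psi_\nu}|^2
   \le C\,\|\nabla^mu\|^2.$$
\end{itemize}
The constants $C,c>0$ depend only on $n$ and $m$. This is a special case of
Theorem \ref{main}. If one is content with a Riesz basis, the wavelets can be
supported in fixed dilates of their cubes (Theorem \ref{compact}).

Note that i) bounds the derivatives only in the mean. This cannot be avoided. There
is a bounded domain on which ii) fails for every orthonormal basis of localized,
uniformly H\"older continuous wavelets (Proposition \ref{example}). The reason is
that $H^m_0(\Omega)$ is governed by the capacity of the complement, whereas a
H\"older continuous function is forced to be small near every hole.

The same results hold for the form $\int|\nabla^mu|^2+V|u|^2$ with an arbitrary
locally integrable $V\ge0$, and for $m=1$ we may replace $\nabla$ by $\nabla-ia$
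with an arbitrary locally square integrable vector potential $a$. We thus obtain an
approximate diagonalization in the spirit of Fefferman \cite{Fef}, without the
polynomial or reverse H\"older hypotheses used in \cite{Fef}, \cite{Shen}. For
$m=1$ let $A$ be the associated Schr\"odinger operator, for instance the Dirichlet
Laplacian. We show in Theorem \ref{lp} that the basis can be chosen so that
\begin{itemize}
\item[iii)] it is unconditional in $L_p(\Omega)$ for all $1<p<\infty$, and
 $$\|A^{s/2}u\|_{L_p(\Omega)}\sim
   \Big\|\Big(\sum_\nu\ell_\nu^{-2s-n}|\skp{u}{\psi_\nu}|^2\,1_{Q_\nu}
   \Big)^{1/2}\Big\|_{L_p(\rz^n)}$$
 for all $s$ in a prescribed bounded interval.
\end{itemize}
For $p\ne2$ the norm $\|A^{1/2}u\|_{L_p}$ need not be equivalent to
$\|\nabla u\|_{L_p}$, and we make no claim about the spaces $W^{m,p}_0(\Omega)$.

The main step is to find a substitute for the piecewise constant functions which
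adapts to $\Omega$. On each dyadic cube we take the eigenfunctions of small
energy, with Dirichlet conditions on $\partial\Omega$ and natural conditions on the
faces of the cube. Local spaces of this kind are familiar from multiscale numerical
methods \cite{EGH}, \cite{HHLZ}. They are not nested. We make them so by applying
the corresponding projections of all finer levels, one after the other. None of
these projections increases the energy, and therefore the infinite product
converges and does not degenerate.

The remaining steps adapt known ideas. We pass from the nested spaces to
exponentially localized splines as M{\aa}lqvist and Peterseim \cite{MaPe} and
Owhadi \cite{Owh} do, deducing the localization from that of the resolvent. We then
orthonormalize as in \cite{JaMe} and \cite{AuHy}.

Section \ref{local} contains two facts from operator theory which do not involve
the geometry. In Section \ref{operators} we introduce the operators and their local
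versions. The results are proved in Sections \ref{haar}, \ref{ortho}, and
\ref{supports}. Section \ref{perforated} gives the example, and Section
\ref{powers} the application to $L_p$. An appendix supplies two computations needed
in Section \ref{supports}, and the notation is collected in Section \ref{notation}.

\section{Local operators and dyadic decompositions}\label{local}

We write $\calQ_j$, $j\in\gz$, for the set of open dyadic cubes of side length
$\ell_j=2^{-j}$.

\begin{definition}\label{deflocal}
A bounded operator $T$ on $L_2(\Omega)$, possibly with vector-valued range, is
called local at level $j$ if
$$\|1_Q\,T\,1_{Q'}\|\le C\,e^{-c|x_Q-x_{Q'}|/\ell_j},\qquad Q,Q'\in\calQ_j.$$
\end{definition}

Sums, products, and adjoints of local operators are local, and locality at level
$j$ is equivalent to locality at level $j+1$. If $f$ vanishes outside
$Q\in\calQ_j$, then, with new constants,
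\begin{equation}\label{decay}
 \|e^{c|x-x_Q|/\ell_j}\,Tf\|\le C\,\|f\|.
\end{equation}
The next lemma is well known, cf.\ \cite{Ja1}.

\begin{lemma}\label{inverse}
Let $T$ be local at level $j$.
\begin{itemize}
\item[a)] If $T$ is invertible, then $T^{-1}$ is local at level $j$.
\item[b)] If $T$ is self-adjoint with spectrum in a compact interval $I$, and $f$
 is holomorphic near $I$, then $f(T)$ is local at level $j$.
\end{itemize}
The constants depend only on $n$, on those of $T$, and on a bound for $\|T^{-1}\|$,
respectively on $I$ and $f$.
\end{lemma}
\begin{proof}
We may assume $j=0$. Given $Q,Q'\in\calQ_0$, let $\omega$ take the value
$\eps\min(|x_{Q''}-x_{Q'}|,|x_Q-x_{Q'}|)$ on $Q''\in\calQ_0$. By Schur's test,
$$\|e^\omega Te^{-\omega}-T\|\le C\sum_{k\in\gz^n}(e^{\eps|k|}-1)e^{-c|k|},$$
which tends to $0$ with $\eps$. For small $\eps$ we obtain
$\|e^\omega T^{-1}e^{-\omega}\|\le2\|T^{-1}\|$, and a) follows. For b) apply a) to
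$z-T$ in Cauchy's integral formula.
\end{proof}

We also need a form of the usual argument with Jackson and Bernstein inequalities,
cf.\ \cite{Dah}. Let $A$ be an injective, nonnegative self-adjoint operator in
$L_2(\Omega)$, and set
\begin{equation}\label{aj}
 A_j=\ell_j^{2m}A,\qquad R_j=(1+A_j)^{-1}.
\end{equation}

\begin{lemma}\label{schur}
Let $\alpha,\beta,r>0$.
\begin{itemize}
\item[a)] Suppose that $\|A_j^\alpha u_j\|+\|A_j^{-\beta}u_j\|\le\gamma_j$ for
 finitely many vectors $u_j$. Then
 $$\Big\|A^\theta\sum_ju_j\Big\|^2\le C_\theta\sum_j\ell_j^{-4m\theta}\gamma_j^2,
   \qquad-\beta<\theta<\alpha.$$
\item[b)] Let $Z_j$, $j\in\gz$, be orthogonal projections with $\sum Z_j=1$ and
 $\|A_j^{\pm r}Z_j\|\le C$. Then, for $|\theta|<r$ and $u\in L_2(\Omega)$,
 $$\|A^\theta u\|^2\sim\sum_j\ell_j^{-4m\theta}\|Z_ju\|^2,$$
 and the sum is finite if and only if $u\in\calD(A^\theta)$.
\end{itemize}
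\end{lemma}
\begin{proof}
Put $b=4^m$, and let $F_i$ be the spectral projection of $A$ for $[b^i,b^{i+1})$.
Then $\sum F_i=1$ and $\|A^\theta u\|^2\sim\sum b^{2i\theta}\|F_iu\|^2$. In a) we
have
$$\|F_iu_j\|\le C\min\big(b^{\alpha(j-i)},b^{\beta(i-j)}\big)\gamma_j,$$
and the assertion follows from Young's inequality on $\gz$. In b) the same estimate
gives $\|F_iZ_j\|=\|Z_jF_i\|\le Cb^{-r|i-j|}$. Now apply Young's inequality to
$F_iu=\sum_jF_iZ_ju$ and to $Z_ju=\sum_iZ_jF_iu$.
\end{proof}

\section{Operators with Dirichlet conditions}\label{operators}

We fix a nonempty open set $\Omega\subset\rz^n$, an integer $m\ge1$, and
$$0\le V\in L_{1,\mathrm{loc}}(\Omega),\qquad
  a\in L_{2,\mathrm{loc}}(\Omega,\rz^n),\qquad\text{where $a=0$ unless $m=1$}.$$
For $u\in\cic(\Omega)$ we set
$$Du=\big((\nabla-ia)^mu,\;V^{1/2}u\big).$$
Let $Q$ be an open cube or all of $\rz^n$. On the restrictions to $Q$ of functions
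in $\cic(\Omega)$, this is a densely defined operator in $L_2(Q\cap\Omega)$. It is
closable, since $u_k\to0$ in $L_2$ implies $Du_k\to0$ in the sense of distributions
on $Q\cap\Omega$.

\begin{definition}
We denote the closure again by $D$ and its domain by $\calV_Q$, and we let
$A_Q=D^*D$. For $Q=\rz^n$ we simply write $\calV$ and $A$.
\end{definition}

Thus $\calV=\calD(A^{1/2})$ and $\|A^{1/2}u\|=\|Du\|$. If $a$ and $V$ vanish, then
$\calV=H^m_0(\Omega)$ and $A$ is the Dirichlet realization of $(-\Delta)^m$.

The class of admissible $(\Omega,a,V)$ is invariant under dilations and
translations, and our constants will never depend on these data. It therefore
suffices to prove estimates at level $j=0$, or on the unit cube.

\begin{remark}\label{facts}
We shall use the following standard facts.
\begin{itemize}
\item[a)] For $Q'\subset Q$, restriction maps $\calV_Q$ into $\calV_{Q'}$ and
 commutes with $D$.
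\item[b)] Multiplication by a smooth function $\chi$ which is bounded with all its
 derivatives preserves $\calV_Q$. If $\chi\in\cic(Q)$, it maps $\calV_Q$ into
 $\calV$. The commutator $[D,\chi]$ is a differential operator of order $m-1$ whose
 coefficients are linear in $\nabla\chi,\ldots,\nabla^m\chi$ and do not involve $a$
 or $V$.
\item[c)] If $Q$ has side length $1$ or $3$, or $Q=\rz^n$, then with $q=2+2/n$
 \begin{equation}\label{sobolev}
  \|u\|_{H^{m-1}(Q)}+\|u\|_{L_q(Q)}\le C(\|u\|+\|Du\|),\qquad u\in\calV_Q.
 \end{equation}
 For $a=0$ the right-hand side even bounds $\|u\|_{H^m(Q)}$. For $m=1$ one applies
 Sobolev's inequality to $|u|$ and uses $|\nabla|u||\le|(\nabla-ia)u|$.
\item[d)] For $m=1$ the diamagnetic inequality holds, see \cite{LiMa}, \cite{Ouh}.
 With the Laplacian $\Delta$ of $\rz^n$ it reads
 \begin{equation}\label{gauss}
  |e^{-tA}f|\le e^{t\Delta}|f|,\qquad t>0,\quad f\in L_2(\Omega).
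 \end{equation}
\item[e)] $A$ is injective. For $m=1$ this follows from \eqref{gauss}. For $m\ge2$
 an element of the kernel is a square integrable polynomial on $\rz^n$.
\end{itemize}
\end{remark}

The resolvent is local by the argument of Combes and Thomas \cite{CoTh} and Davies
\cite{Dav}:

\begin{lemma}\label{resolvent}
The operators $R_j$ and $\ell_j^mDR_j$, cf.\ \eqref{aj}, are local at level $j$.
\end{lemma}
\begin{proof}
Let $j=0$. Let $\omega$ be real, smooth, and bounded with all derivatives, with
those of order $1,\ldots,m$ of size $O(\eps)$. By Remark \ref{facts}, the operators
$e^{\pm\omega}De^{\mp\omega}-D:\calV\to L_2$ have norm $O(\eps)$. For
$v=e^\omega R_0f$ and small $\eps$ we conclude that
$$\re\skp{e^\omega f}{v}=\|v\|^2+\re\skp{De^{-\omega}v}{De^{\omega}v}
  \ge\tfrac12\big(\|v\|^2+\|Dv\|^2\big).$$
Hence $\|e^\omega R_0f\|+\|e^\omega DR_0f\|\le C\|e^\omega f\|$. Now take for
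$\omega$ a mollification of the weight from the proof of Lemma \ref{inverse}.
\end{proof}

\begin{definition}
For a cube $Q$ of side length $\ell$ let $P_Q$ be the spectral projection of $A_Q$
for the interval $[0,\ell^{-2m}]$, and let $E_Q$ be its range.
\end{definition}

The space $E_Q$ may be zero. This happens, for example, if $Q$ contains too much of
the complement of $\Omega$.

\begin{lemma}\label{eq}
There is a function $\chi\in\cic((0,1)^n)$, $0\le\chi\le1$, depending only on $n$
and $m$, whose rescaled copy $\chi_Q\in\cic(Q)$ satisfies
\begin{equation}\label{cutoff}
 \|(1-\chi_Q)\varphi\|\le\tfrac13\|\varphi\|,\qquad
 \ell^m\|D(\chi_Q\varphi)\|\le C\|\varphi\|,\qquad\varphi\in E_Q.
\end{equation}
Moreover, $\dim E_Q\le C$.
\end{lemma}
\begin{proof}
Let $Q$ be the unit cube. Then $\|D\varphi\|\le\|\varphi\|$ on $E_Q$, so
$\|\varphi\|_{L_q}\le C\|\varphi\|$ by \eqref{sobolev}. H\"older's inequality gives
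the first estimate, provided that $\chi=1$ outside a subset of $Q$ of sufficiently
small measure. The second follows from Remark \ref{facts} b), c).

For $m\ge2$ we have $\|\varphi\|_{H^m(Q)}\le C\|\varphi\|$ on $E_Q$, and the
dimension is bounded by Rellich's theorem. For $m=1$ note that $\chi E_Q$ has the
same dimension as $E_Q$, and that its unit vectors $v$ satisfy $\|Dv\|^2\le C$.
Jensen's inequality yields $\|e^{-A}v\|^2\ge e^{-2C}$. Summing over an orthonormal
system, we see that $e^{-2C}\dim E_Q$ is at most the square of the Hilbert--Schmidt
norm of $e^{-A}1_Q$. The latter is bounded by \eqref{gauss}.
\end{proof}

\section{A substitute for the Haar system}\label{haar}

For $\Omega=\rz^n$ and $A=-\Delta$, the space $E_Q$ consists of the constants, and
the sums $\bigoplus_{Q\in\calQ_j}E_Q$ increase with $j$. In general they do not.
The following theorem restores this property.

\begin{theorem}\label{nested}
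There are subspaces $\Phi_Q\subset L_2(Q\cap\Omega)$ with $\dim\Phi_Q=\dim E_Q$,
one for each dyadic cube, such that the spaces
$\Phi_j=\bigoplus_{Q\in\calQ_j}\Phi_Q$ and the orthogonal projections $\Pi_j$ onto
them have the following properties:
\begin{itemize}
\item[i)] $\Phi_j\subset\Phi_{j+1}$;
\item[ii)] $\|u\|\le2\ell_j^m\|Du\|$ for all $u\in\calV$ with $\Pi_ju=0$;
\item[iii)] there is a linear map $B_j:\Phi_j\to\calV$ with
 $\Pi_jB_j\varphi=\varphi$ and
 $$\|B_j\varphi\|+\ell_j^m\|DB_j\varphi\|\le C\|\varphi\|.$$
\end{itemize}
\end{theorem}
\begin{proof}
Let $P_j=\bigoplus_{Q\in\calQ_j}P_Q$. We consider the broken energy
$$|u|_j=\Big(\sum_{Q\in\calQ_j}\|D(u|_Q)\|^2\Big)^{1/2},$$
which we take to be infinite unless $u|_Q\in\calV_Q$ for all $Q\in\calQ_j$. The
spectral theorem for $\bigoplus A_Q$ and Remark \ref{facts} a) give
\begin{equation}\label{broken}
\begin{gathered}
 \|(1-P_j)u\|\le\ell_j^m|u|_j,\qquad |P_ju|_j\le\ell_j^{-m}\|P_ju\|,\\
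 |P_ju|_j\le|u|_j,\qquad |u|_{j+1}\le|u|_j.
\end{gathered}
\end{equation}
For $\varphi$ in the range of $P_j$ put $\varphi_j=\varphi$ and
$\varphi_k=P_k\varphi_{k-1}$ for $k>j$. The second line of \eqref{broken} shows
inductively that $|\varphi_{k-1}|_k\le|\varphi|_j$. By the first line,
\begin{equation}\label{step}
 \|\varphi_{k-1}-\varphi_k\|=\|(1-P_k)\varphi_{k-1}\|
 \le2^{-m(k-j)}\|\varphi\|.
\end{equation}
Hence the limit
$$J_j=\lim_{k\to\infty}P_kP_{k-1}\cdots P_j$$
exists in operator norm. It is a contraction, it commutes with $1_Q$ for
$Q\in\calQ_j$, and $J_j=J_{j+1}P_j$. If $|u|_j<\infty$, then \eqref{broken} and
\eqref{step} yield
\begin{equation}\label{angle}
\begin{aligned}
 |\skp{\varphi-J_j\varphi}{u}|
 &\le\sum_{k>j}|\skp{(1-P_k)\varphi_{k-1}}{(1-P_k)u}|\\
 &\le\sum_{k>j}4^{-m(k-j)}\|\varphi\|\,\ell_j^m|u|_j
 \;\le\;\tfrac13\|\varphi\|\,\ell_j^m|u|_j.
\end{aligned}
\end{equation}
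The choice $u=\varphi$ shows that
\begin{equation}\label{lower}
 \re\skp{J_j\varphi}{\varphi}\ge\tfrac23\|\varphi\|^2.
\end{equation}

We now define $\Phi_Q=J_jE_Q$ for $Q\in\calQ_j$. By \eqref{lower} this space has
the dimension of $E_Q$, and $\Phi_j$ is the range of $J_j$. Thus i) follows from
$J_j=J_{j+1}P_j$.

Let $u$ be as in ii) and $\varphi=P_ju$. Then
$\|\varphi\|^2=\skp{\varphi-J_j\varphi}{u}$, so
$\|P_ju\|\le\frac13\ell_j^m\|Du\|$ by \eqref{angle}. Together with the first
estimate in \eqref{broken} this proves ii).

Finally, \eqref{cutoff} and \eqref{lower} imply
$\re\skp{J_j\varphi}{\chi_Q\varphi}\ge\frac13\|\varphi\|^2$ for $\varphi\in E_Q$.
Therefore $\|\Pi_j\chi_Q\varphi\|\ge\frac13\|\varphi\|$. Since the dimensions are
finite and equal, $\Pi_j\chi_Q:E_Q\to\Phi_Q$ is invertible. On $\Phi_Q$ we set
$B_j=\chi_Q(\Pi_j\chi_Q)^{-1}$. The cubes are disjoint, so iii) follows from
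\eqref{cutoff}.
\end{proof}

Note that $\Pi_j$ commutes with $1_Q$ for $Q\in\calQ_j$. In particular, it is local
at level $j$.

\section{Orthonormal wavelets}\label{ortho}

We fix an integer $r\ge1$, on which the constants may now depend. Our main result
is:

\begin{theorem}\label{main}
There exist an orthonormal basis $(\psi_\nu)$ of $L_2(\Omega)$ and dyadic cubes
$Q_\nu$ meeting $\Omega$, each of which occurs at most $C$ times, with the
following properties.
\begin{itemize}
\item[a)] We have $\psi_\nu\in\calD(A^r)\cap\calD(A^{-r})$ and
 \begin{equation}\label{wdecay}
  \|e^{c|x-x_\nu|/\ell_\nu}\,g\|\le C
 \end{equation}
 for $g=(\ell_\nu^{2m}A)^k\psi_\nu$, $k=-r,\ldots,r$, and for
 $g=\ell_\nu^mD(\ell_\nu^{2m}A)^k\psi_\nu$, $k=-r,\ldots,r-1$.
\item[b)] For $|\theta|<r$ and $u\in L_2(\Omega)$,
 \begin{equation}\label{equiv}
  \|A^\theta u\|^2\sim\sum_\nu\ell_\nu^{-4m\theta}|\skp{u}{\psi_\nu}|^2,
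 \end{equation}
 and the sum is finite if and only if $u\in\calD(A^\theta)$.
\end{itemize}
The constants depend only on $n$, $m$, $r$, and in b) on $\theta$. If $a=0$, the
$\psi_\nu$ can be chosen real.
\end{theorem}

Statements i) and ii) of the introduction correspond to $a=0$, $V=0$, $r=1$, and
$\theta=1/2$. The proof has two steps. The elements of $\Phi_j$ are localized, but
they jump across the faces of the cubes. We therefore first replace $\Phi_j$ by the
space of splines
$$S_j=\{u\in\calD(A^r)\mid A^ru\in\Phi_j\}$$
and show that $\Pi_j:S_j\to\Phi_j$ has a local inverse. Since $S_j\subset S_{j+1}$,
we can then carry $\Phi_{j+1}\ominus\Phi_j$ onto $S_{j+1}\ominus S_j$ by a local
isometry.

\begin{proposition}\label{spline}
The operator
$$\Pi_j+(1-\Pi_j)A_j^r:\calD(A^r)\longrightarrow L_2(\Omega)$$
is bijective. If $Y_j$ is its inverse, then $Y_j$ and $A_j^rY_j$ are local at level
$j$. The operator $I_j=Y_j\Pi_j$ is a projection onto $S_j$, and
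\begin{equation}\label{jackson}
 \Pi_jI_j=\Pi_j,\qquad 1-I_j=Y_j(1-\Pi_j)A_j^r\quad\text{on }\calD(A^r).
\end{equation}
\end{proposition}
\begin{proof}
We let $j=0$ and omit the index. Put $X=\calD(A^{r/2})$, with the graph norm, and
$X_0=X\cap\ker\Pi$. For $w\in X_0$, Theorem \ref{nested}\,ii) and the moment
inequality give $\|w\|\le2\|w\|^{1-1/r}\|A^{r/2}w\|^{1/r}$. Hence
\begin{equation}\label{coercive}
 \|w\|\le2^r\|A^{r/2}w\|,\qquad w\in X_0.
\end{equation}
Next let $F$ be the spectral projection of $A$ for $[0,\lambda]$. By Theorem
\ref{nested}\,iii) we have $\|(1-F)B\|\le C\lambda^{-1/2}\le\frac12$ for a suitable
fixed $\lambda$. Then $\Pi FB$ is invertible on $\Phi$, and $B'=FB(\Pi FB)^{-1}$ is
a bounded map $\Phi\to X$ with $\Pi B'=1$.

Let $f\in L_2(\Omega)$. By \eqref{coercive} and the Lax--Milgram lemma there is
$u\in B'\Pi f+X_0$ with $\|u\|_X\le C\|f\|$ and
$$\skp{A^{r/2}u}{A^{r/2}w}=\skp{f}{w},\qquad w\in X_0.$$
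For arbitrary $w\in X$ we insert $w-B'\Pi w\in X_0$ and obtain
$$\skp{A^{r/2}u}{A^{r/2}w}-\skp{f}{w}
  =\skp{A^{r/2}u}{A^{r/2}B'\Pi w}-\skp{f}{B'\Pi w}.$$
The right-hand side is bounded by $C\|f\|\,\|\Pi w\|$. It thus equals
$\skp{\varphi}{w}$ for some $\varphi\in\Phi$ with $\|\varphi\|\le C\|f\|$.
Consequently $u\in\calD(A^r)$ and $A^ru=f+\varphi$. As $\Pi u=\Pi f$, we have shown
that
$$\Pi u+(1-\Pi)A^ru=f,\qquad\|(1+A)^ru\|\le C\|f\|.$$
The solution is unique. Indeed, $\Pi u=0$ and $A^ru\in\Phi$ imply $\skp{A^ru}{u}=0$,
so that $u=0$.

This means that the bounded operator
$$K=\big(\Pi+(1-\Pi)A^r\big)R^r=\Pi R^r+(1-\Pi)(1-R)^r$$
is invertible with $\|K^{-1}\|\le C$. It is local by Lemma \ref{resolvent}. By Lemma
\ref{inverse}, so are $Y=R^rK^{-1}$ and $A^rY=(1-R)^rK^{-1}$.

The equation for $u=Y\Pi f$ says that $\Pi u=\Pi f$ and $u\in S$. The second formula
in \eqref{jackson} is a restatement of $Y(\Pi+(1-\Pi)A^r)=1$. It shows that $I$ is
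the identity on $S$.
\end{proof}

In particular, $S_j$ is closed and $\|I_j\varphi\|\ge\|\varphi\|$ for
$\varphi\in\Phi_j$. The orthogonal projection onto $S_j$ is therefore
$$O_j=I_j\,(I_j^*I_j+1-\Pi_j)^{-1}I_j^*,$$
and it is local at level $j$ by Lemma \ref{inverse}. We set
$$\Psi_j=\Phi_{j+1}\ominus\Phi_j,\qquad W_j=S_{j+1}\ominus S_j.$$

\begin{proposition}\label{isometry}
There is a partial isometry $U_j$ with initial space $\Psi_j$ and range $W_j$ such
that $A_j^kU_j$, $-r\le k\le r$, and $\ell_j^mDA_j^kU_j$, $-r\le k<r$, are
everywhere defined and local at level $j$.
\end{proposition}
\begin{proof}
Let $\Gamma_j=\Pi_{j+1}-\Pi_j$ be the orthogonal projection onto $\Psi_j$. The
operator
$$G_j=(1-O_j)\,I_{j+1}\,\Gamma_j$$
is local and maps into $W_j$. Let us check that it maps $\Psi_j$ isomorphically onto
$W_j$.

If $w\in W_j$, then $v=w-I_jw$ lies in $S_{j+1}$ and $\Pi_jv=0$. Hence
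$h=\Pi_{j+1}v$ belongs to $\Psi_j$, we have $I_{j+1}h=v$, and $G_jh=(1-O_j)v=w$.
Conversely, let $h\in\Psi_j$ and $v=I_{j+1}h$. Then $\Pi_{j+1}v=h$, so $\Pi_jv=0$
and $I_jv=0$. Since $(1-I_j)O_j=0$, we obtain $v=(1-I_j)G_jh$. Thus
$\|h\|\le\|v\|\le C\|G_jh\|$.

The spectrum of $G_j^*G_j+1-\Gamma_j$ therefore lies in a fixed compact subinterval
of $(0,\infty)$. By Lemma \ref{inverse},
$$U_j=G_j\,(G_j^*G_j+1-\Gamma_j)^{-1/2}$$
is a local partial isometry from $\Psi_j$ onto $W_j$.

Since $W_j\subset S_{j+1}$, we have
$A_j^rU_j=4^{mr}A_{j+1}^rY_{j+1}\Pi_{j+1}U_j$, which is local. Since $W_j$ is
orthogonal to $S_j$, formula \eqref{jackson} gives
$$\skp{w}{u}=\skp{w}{(1-I_j)u}=\skp{(1-\Pi_j)Y_j^*w}{A_j^ru},
  \qquad w\in W_j,\ u\in\calD(A^r).$$
Hence $W_j$ lies in the range of $A^r$, and $A_j^{-r}U_j=(1-\Pi_j)Y_j^*U_j$ is
local. For the intermediate powers we write
$$A_j^kU_j=f_k(R_j)\,(A_j^r+A_j^{-r})U_j,\qquad
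  f_k(z)=\frac{(1-z)^{r+k}z^{r-k}}{z^{2r}+(1-z)^{2r}},$$
and note that $f_k$ is holomorphic near $[0,1]$. The last assertion follows from
$DA_j^kU_j=DR_j(A_j^k+A_j^{k+1})U_j$ and Lemma \ref{resolvent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{jackson}, $\|u-I_ju\|\le C\ell_j^{2mr}\|A^ru\|$ for $u\in\calD(A^r)$, so
the union of the $S_j$ is dense in $L_2(\Omega)$. For $u\in S_j$ we have
$$\|A^ru\|=\ell_j^{-2mr}\|A_j^rY_j\Pi_ju\|\le C\ell_j^{-2mr}\|u\|.$$
Letting $j\to-\infty$ and using the injectivity of $A$, we see that the intersection
of the $S_j$ is zero. Hence $L_2(\Omega)=\bigoplus_{j\in\gz}W_j$.

The space $\Psi_j$ is the orthogonal sum of the spaces $1_Q\Psi_j$, $Q\in\calQ_j$,
whose dimensions are bounded by Lemma \ref{eq}. In each of them we choose an
orthonormal basis. To its elements $h_\nu$ we assign $Q_\nu=Q$ and
$\psi_\nu=U_jh_\nu$. This gives an orthonormal basis of $L_2(\Omega)$.

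Part a) follows from Proposition \ref{isometry} and \eqref{decay}. Part b) is Lemma
\ref{schur}\,b) with $Z_j=U_jU_j^*$. If $a=0$, all operators in the construction
commute with complex conjugation, and we choose the $h_\nu$ real.
\end{proof}

The case $\theta=1/2$ of \eqref{equiv} extends diagonal preconditioning, as in
\cite{Ja2}, to all open sets:

\begin{corollary}
Let $b$ be a sesquilinear form on $\calV$ with $|b(u,v)|\le b_1\|Du\|\,\|Dv\|$ and
$\re b(u,u)\ge b_0\|Du\|^2$, $b_0>0$. Then the matrix with entries
$\ell_\nu^m\ell_\mu^m\,b(\psi_\nu,\psi_\mu)$ and all its principal submatrices have
condition number at most $Cb_1/b_0$.
\end{corollary}

\begin{remark}
Dirichlet conditions are essential here. Suppose that $\Omega$ is bounded and that
$H^1(\Omega)$ is described in the same way by a basis attached, with bounded
multiplicity, to cubes of side length at most $1$ which meet $\Omega$. Then
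$H^1(\Omega)$ embeds compactly into $L_2(\Omega)$, and this is false in general.
\end{remark}

\section{Wavelets with compact support}\label{supports}

Cutting off the tails of the $\psi_\nu$ may destroy the cancellation expressed by
the bound for $A^{-1}\psi_\nu$. It can be restored by a small correction with
compact support. This leads to the following result.

\begin{theorem}\label{compact}
There is a Riesz basis $(\tilde\psi_\nu)$ of $L_2(\Omega)$ with
$\tilde\psi_\nu\in\calV$ and
$\supp\tilde\psi_\nu\subset\{|x-x_\nu|\le C\ell_\nu\}$, such that for
$u=\sum c_\nu\tilde\psi_\nu\in L_2(\Omega)$
$$\|u\|^2\sim\sum_\nu|c_\nu|^2,\qquad
  \|Du\|^2\sim\sum_\nu\ell_\nu^{-2m}|c_\nu|^2.$$
The last sum is finite if and only if $u\in\calV$. The constants depend only on $n$
and $m$.
\end{theorem}

The correction is defined through an approximation operator of partition of unity
type, cf.\ \cite{MeBa}. We describe it at level $0$. For $Q\in\calQ_0$ let $Q^*$ be
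the concentric cube of side length $3$, and let $\eta_Q\in\cic(Q^*)$ be a partition
of unity formed by the translates of one function. By \eqref{cutoff}, the
self-adjoint operator $M_Q=P_{Q^*}\chi_{Q^*}$ on $E_{Q^*}$ is at least $2/3$. Hence
$p_Q=M_Q^{-1}P_{Q^*}\chi_{Q^*}$ is a projection onto $E_{Q^*}$ of norm at most $3/2$.
We set
$$\Lambda u=\sum_{Q\in\calQ_0}\eta_Q\,p_Qu.$$

\begin{lemma}\label{lambda}
For $u\in\calV$ we have $\|u-\Lambda u\|_{H^{m-1}(\rz^n)}\le C\|Du\|$.
\end{lemma}
\begin{proof}
On $Q^*$ we have $u-p_Qu=(1-p_Q)v$ with $v=(1-P_{Q^*})(u|_{Q^*})$. The spectral
theorem gives $\|v\|+\|Dv\|\le C\|Du\|_{L_2(Q^*)}$. The same bound holds for
$p_Qv$, since it lies in $E_{Q^*}$. By \eqref{sobolev},
$\|u-p_Qu\|_{H^{m-1}(Q^*)}\le C\|Du\|_{L_2(Q^*)}$. Now use
$u-\Lambda u=\sum\eta_Q(u-p_Qu)$ and the bounded overlap of the $Q^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
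We start from the basis of Theorem \ref{main} with $r=1$ and put
$\alpha=(m+1)/(2m)$. Given $\rho\ge1$, we shall define $\tilde\psi_\nu\in\calV$ with
support in $\{|x-x_\nu|\le C\rho\,\ell_\nu\}$ such that the linear map
$T:\psi_\nu\mapsto\psi_\nu-\tilde\psi_\nu$ satisfies
\begin{equation}\label{error}
 \|A_j^\alpha Tw\|+\|A_j^{-1/2}Tw\|\le Ce^{-c\rho/2}\|w\|
\end{equation}
for all finite sums $w=\sum c_\nu\psi_\nu\in W_j$.

This will suffice. By Lemma \ref{schur}\,a) and \eqref{equiv}, we then have
$\|Tv\|\le\frac12\|v\|$ and $\|DTv\|\le\frac12\|Dv\|$ for all finite linear
combinations $v$ of the $\psi_\nu$, once $\rho$ is large. These combinations are
dense in $L_2(\Omega)$ and in $\calV$. Thus $1-T$ is invertible on both spaces by
the same Neumann series, and the theorem follows from \eqref{equiv} applied to
$(1-T)^{-1}u$.

By scaling we may assume $j=0$. Let us call a family $(g_\nu)$, indexed by the $\nu$
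with $\ell_\nu=1$, \emph{small} if
$\|e^{c|x-x_\nu|/2}g_\nu\|\le Ce^{-c\rho/2}$, with $c$ from \eqref{wdecay}. Since
$\sum_\nu e^{-c|x-x_\nu|}$ is bounded, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{small}
 \Big\|\sum c_\nu g_\nu\Big\|\le Ce^{-c\rho/2}\Big(\sum|c_\nu|^2\Big)^{1/2}.
\end{equation}

Fix a real $\kappa\in\cic(\rz^n)$ which equals $1$ on the unit ball. Put
$\kappa_\nu(x)=\kappa((x-x_\nu)/\rho)$ and $\vartheta_\nu=A^{-1}\psi_\nu$. For
$u\in\calV$,
$$\skp{\kappa_\nu\psi_\nu}{u}=\skp{D\vartheta_\nu}{D(\kappa_\nu u)}
  =\skp{\kappa_\nu D\vartheta_\nu}{Du}+\zeta_\nu(u),$$
where
$$\zeta_\nu(u)=\skp{D\vartheta_\nu}{[D,\kappa_\nu]u}
  =\sum_{|\beta|<m}\skp{g_{\nu,\beta}}{\partial^\beta u}.$$
The $g_{\nu,\beta}$ vanish outside $\supp\nabla\kappa_\nu$, and by \eqref{wdecay}
they form small families. On $E_{Q^*}$ we can write
$\zeta_\nu(\eta_Q\varphi)=\skp{M_Q\varphi_{\nu,Q}}{\varphi}$ with
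$\varphi_{\nu,Q}\in E_{Q^*}$, and \eqref{sobolev} shows that
\begin{equation}\label{phi}
 \|\varphi_{\nu,Q}\|\le C\sum_{|\beta|<m}\|g_{\nu,\beta}\|_{L_2(Q^*)}.
\end{equation}
The finite sum $z_\nu=\sum_Q\chi_{Q^*}\varphi_{\nu,Q}\in\calV$ then satisfies
$\skp{z_\nu}{u}=\zeta_\nu(\Lambda u)$. We define
$$\tilde\psi_\nu=\kappa_\nu\psi_\nu-z_\nu,\qquad\text{so that}\qquad
  T\psi_\nu=(1-\kappa_\nu)\psi_\nu+z_\nu.$$
The function $\tilde\psi_\nu$ has the required support, and
$$\skp{T\psi_\nu}{u}=\skp{(1-\kappa_\nu)D\vartheta_\nu}{Du}
  -\zeta_\nu(u-\Lambda u),\qquad u\in\calV.$$
By \eqref{small} and Lemma \ref{lambda},
$|\skp{Tw}{u}|\le Ce^{-c\rho/2}\|w\|\,\|A^{1/2}u\|$. This is the estimate for the
second term in \eqref{error}.

For the first term we apply Lemma \ref{commutator} to $(1-\kappa_\nu)\psi_\nu$ and
to each $\chi_{Q^*}\varphi_{\nu,Q}$. It yields
$$\skp{DT\psi_\nu}{Du}=\sum_{|\beta|<m}\skp{h_{\nu,\beta}}{\partial^\beta u},
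  \qquad u\in\calV.$$
The families $(h_{\nu,\beta})$ and $(T\psi_\nu)$ are small. This follows from
\eqref{wdecay} and \eqref{phi}, if we use that $A_{Q^*}$ has norm at most $1$ on
$E_{Q^*}$ and estimate derivatives of order less than $m$ on each cube by
\eqref{sobolev}. Now \eqref{small} and Lemma \ref{gain} give
$\|A^\alpha Tw\|\le Ce^{-c\rho/2}\|w\|$.
\end{proof}

\section{Example: A perforated cube}\label{perforated}

Let $n\ge2$. For $k\ge2$ put $s_k=2^{-k}$ and $K_k=(s_k,2s_k)^n$, and let $Z_k$ be
the finite set $K_k\cap(s_k/k)\gz^n$. Points have capacity zero, so there are
functions
$$u_k\in\cic(K_k\setminus Z_k),\qquad\|u_k\|=1,\qquad\|\nabla u_k\|\le C/s_k.$$
Around the points of $Z_k$ we choose disjoint closed balls in $K_k$ which do not
meet $\supp u_k$. Let $\Omega$ be the cube $(0,1)^n$ with all these balls removed.
This is a bounded domain, and $u_k\in\cic(\Omega)$.

\begin{proposition}\label{example}
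Let $(\psi_\nu)$ be an orthonormal basis of $L_2(\Omega)$, attached to dyadic cubes
with bounded multiplicity. Suppose that, for some $C,c,\eta>0$, the extensions by
zero satisfy
$$|\psi_\nu(x)|\le C\ell_\nu^{-n/2}e^{-c|x-x_\nu|/\ell_\nu},\qquad
  |\psi_\nu(x)-\psi_\nu(y)|\le C\ell_\nu^{-n/2}
  \Big(\frac{|x-y|}{\ell_\nu}\Big)^\eta$$
on $\rz^n$. Then there is no constant $C'$ with
$\sum\ell_\nu^{-2}|\skp{u}{\psi_\nu}|^2\le C'\|u\|_{H^1}^2$ for all
$u\in\cic(\Omega)$.
\end{proposition}
\begin{proof}
Every $x\in K_k$ lies within distance $\sqrt n\,s_k/k$ of a removed ball, on which
all $\psi_\nu$ vanish. Multiplying the two bounds, we find
$$\sum_{\ell_\nu=\ell}|\psi_\nu(x)|^2\le C\ell^{-n}\Big(\frac{s_k}{k\ell}\Big)^\eta,
  \qquad x\in K_k.$$
Since $|\skp{u_k}{\psi_\nu}|^2\le\int_{K_k}|\psi_\nu|^2$, the indices with
$\ell_\nu\ge\eps s_k$ contribute at most $C\eps^{-n-\eta}k^{-\eta}$ to
$\sum|\skp{u_k}{\psi_\nu}|^2=1$. If $C'$ existed, the remaining indices would
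contribute at most $\eps^2s_k^2C'\|u_k\|_{H^1}^2\le CC'\eps^2$. Choosing first
$\eps$ small and then $k$ large gives a contradiction.
\end{proof}

The first of the two pointwise bounds, on the other hand, can always be achieved.
This is part of the next theorem.

\section{Application: Powers of Schr\"odinger operators in $L_p$}\label{powers}

In this section $m=1$, so that $A=-(\nabla-ia)^2+V$ with Dirichlet conditions on
$\Omega$. For a sequence $c=(c_\nu)$ we set
$$\|c\|_{s,p}=\Big\|\Big(\sum_\nu\ell_\nu^{-2s-n}|c_\nu|^2\,1_{Q_\nu}\Big)^{1/2}
  \Big\|_{L_p(\rz^n)}.$$

\begin{theorem}\label{lp}
Let $M\in\nz$, and let $(\psi_\nu)$ be the basis of Theorem {\rm\ref{main}} with
$r=M+n$. Then
\begin{equation}\label{pointwise}
 |(\ell_\nu^2A)^k\psi_\nu(x)|\le C\ell_\nu^{-n/2}e^{-c|x-x_\nu|/\ell_\nu},
 \qquad k=-M,\ldots,M.
\end{equation}
For $1<p<\infty$ the $\psi_\nu$ form an unconditional basis of $L_p(\Omega)$, and
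for $|s|<2M$
\begin{equation}\label{lpequiv}
 \|A^{s/2}u\|_{L_p(\Omega)}\sim\|(\skp{u}{\psi_\nu})\|_{s,p},
 \qquad u\in\calD(A^{s/2}),
\end{equation}
where both sides may be infinite. The constants depend only on $n$, $M$, $p$, and
$s$.
\end{theorem}

We shall use three known results, for $1<p<\infty$. Their constants do not depend on
$\Omega$, $a$, or $V$, because those in \eqref{gauss} do not.
\begin{itemize}
\item[(K1)] For $k\in\nz_0$ the kernel of $(tA)^ke^{-tA}$ is bounded by
 $Ct^{-n/2}e^{-c|x-y|^2/t}$, see \cite{Ouh}, Chapter 6. In particular,
 $|(tA)^ke^{-tA}f|\le C\calM f$ with the Hardy--Littlewood maximal operator $\calM$.
\item[(K2)] $A$ has a bounded $H^\infty$ calculus of every positive angle in
 $L_p(\Omega)$ \cite{DuMc}. By \cite{CDMY} and duality, this implies for $b>0$ and
 $f\in L_2(\Omega)$ that
 $$\|f\|_{L_p}\le C\Big\|\Big(\int_0^\infty|(tA)^be^{-tA}f|^2\,\frac{dt}{t}
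   \Big)^{1/2}\Big\|_{L_p}.$$
\item[(K3)] $\calM$ is bounded on $L_p(\rz^n,\ell_2)$ \cite{FeSt}. Moreover,
 $\|c\|_{s,p}$ is equivalent to the supremum of $|\sum c_\nu\overline{d_\nu}|$ over
 all finite sequences $d$ with $\|d\|_{-s,p'}\le1$ \cite{FrJa}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{lp}]
For \eqref{pointwise} we may assume $\ell_\nu=1$. By \eqref{gauss}, $R_0^n$ is
dominated by $(1-\Delta)^{-n}$, whose kernel is bounded and decays exponentially.
Now write $A^k\psi_\nu=R_0^n(1+A)^nA^k\psi_\nu$ and use \eqref{wdecay}.

Let $u=\sum c_\nu\psi_\nu$ be a finite sum, $w_j$ its component in $W_j$, and
$$g_j=\ell_j^{-n/2}\sum_{\ell_\nu=\ell_j}|c_\nu|\,1_{Q_\nu}.$$
Then $|A_j^{\pm M}w_j|\le C\calM g_j$ by \eqref{pointwise}. With $\tau=t/\ell_j^2$
we have
$$(tA)^Me^{-tA}w_j=\tau^Me^{-tA}A_j^Mw_j
  =\tau^{-M}(tA)^{2M}e^{-tA}A_j^{-M}w_j.$$
For $b=M-s/2$, (K1) therefore yields
$$|(tA)^be^{-tA}A^{s/2}w_j|
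  \le C\min(\tau,\tau^{-1})^{M-|s|/2}\,\ell_j^{-s}\,\calM\calM g_j.$$
We sum over $j$, apply the Cauchy--Schwarz inequality, and integrate with respect to
$dt/t$. By (K2), (K3), and the bounded multiplicity of the cubes,
\begin{equation}\label{synthesis}
 \|A^{s/2}u\|_{L_p}\le C\Big\|\Big(\sum_j(\ell_j^{-s}\calM\calM g_j)^2\Big)^{1/2}
 \Big\|_{L_p}\le C\|c\|_{s,p}.
\end{equation}

Now let $u\in\calD(A^{s/2})$ and $c_\nu=\skp{u}{\psi_\nu}$. By \eqref{equiv}, the
series $\sum c_\nu A^{s/2}\psi_\nu$ converges to $A^{s/2}u$ in $L_2$. Hence
\eqref{synthesis} remains true by Fatou's lemma. For the converse let $d$ be a
finite sequence and $v=\sum d_\nu\psi_\nu$. Then \eqref{synthesis}, with $-s$ and
$p'$, gives
$$\Big|\sum c_\nu\overline{d_\nu}\Big|=|\skp{A^{s/2}u}{A^{-s/2}v}|
  \le C\|A^{s/2}u\|_{L_p}\|d\|_{-s,p'}.$$
In view of (K3) this completes the proof of \eqref{lpequiv}.

Finally take $s=0$. Since $\psi_\nu\in L_{p'}$ and $L_2\cap L_p$ is dense in $L_p$,
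the equivalence extends to all $u\in L_p(\Omega)$. Applying it to the remainders of
$\sum\skp{u}{\psi_\nu}\psi_\nu$, we see by dominated convergence that this series
converges unconditionally to $u$. The coefficients are unique by orthogonality.
\end{proof}

\section{Appendix: Commutators and a gain of regularity}\label{appendix}

For $m\ge2$ and rough $\Omega$, we cannot assume that multiplication by a smooth
function preserves $\calD(A)$. The two lemmas below show that the product still lies
in the domain of a power greater than $1/2$. This is what Section \ref{supports}
requires.

\begin{lemma}\label{commutator}
Let $Q$ be a cube or $\rz^n$. Let $\chi$ be real, smooth, and bounded with all
derivatives, with compact support in $Q$ if $Q$ is a cube. For $v\in\calD(A_Q)$ and
$u\in\calV$ we have
$$\skp{D(\chi v)}{Du}=\skp{\chi A_Qv}{u}
  +\sum_{|\beta|<m}\skp{h_\beta}{\partial^\beta u},$$
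where the $h_\beta$ vanish outside $\supp\nabla\chi$ and
$$|h_\beta|\le C\|\chi\|_{C^{m+1}}
  \Big(|Dv|+\sum_{|\gamma|<m}|\partial^\gamma v|\Big).$$
\end{lemma}
\begin{proof}
We have
$$\skp{D(\chi v)}{Du}=\skp{Dv}{D(\chi u)}-\skp{Dv}{[D,\chi]u}
  +\skp{[D,\chi]v}{Du}.$$
The first term on the right equals $\skp{\chi A_Qv}{u}$, and the second has the
required form by Remark \ref{facts}\,b). The third does not involve $V$ and contains
at most $m-1$ derivatives of $v$, so one integration by parts brings it into this
form. For $m=1$ the result is
$-\skp{\nabla\chi\cdot(\nabla-ia)v+v\Delta\chi}{u}$. The integration by parts is
valid for test functions and extends by continuity.
\end{proof}

\begin{lemma}\label{gain}
Let $\alpha=(m+1)/(2m)$. Suppose that $v\in\calV$ satisfies
$|\skp{Dv}{Du}|\le\gamma\|u\|_{H^{m-1}(\rz^n)}$ for all $u\in\calV$. Then
$v\in\calD(A^\alpha)$ and $\|A^\alpha v\|\le C(\gamma+\|v\|)$.
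\end{lemma}
\begin{proof}
We claim that $\|u\|_{H^{m-1}(\rz^n)}\le C\|(1+A)^{1-\alpha}u\|$. For $m=1$ this is
trivial. For $m\ge2$, extension by zero is bounded from $L_2(\Omega)$ to
$L_2(\rz^n)$ and from $\calD(A^{1/2})$ to $H^m(\rz^n)$, and the claim follows by
complex interpolation with parameter $(m-1)/m$.

Now take $u=(1+A)^{\alpha-1}w$, where $w$ has bounded spectral support with respect
to $A$. Then
$$|\skp{v}{(1+A)^\alpha w}|=|\skp{v}{u}+\skp{Dv}{Du}|\le C(\gamma+\|v\|)\,\|w\|,$$
and the assertion follows from the spectral theorem.
\end{proof}

\section{Notation}\label{notation}

Functions on $\Omega$ or on $Q\cap\Omega$ are extended by zero. We write $\|\cdot\|$
and $\skp{\cdot}{\cdot}$ for the norm and the scalar product of $L_2$, taken over the
set on which the functions are given. The scalar product is linear in the first
argument. The symbol $\|\cdot\|$ also denotes the operator norm, $\calD(T)$ is the
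domain of $T$, and $X\ominus Y$ is the orthogonal complement of $Y$ in $X$. The tensor
of all derivatives of order $m$ of $u$ is $\nabla^mu$, and $1/p+1/p'=1$.

Cubes are open and have sides parallel to the axes. The center of $Q$ is $x_Q$, and
$1_Q$ stands both for its characteristic function and for multiplication by it. The
dyadic cubes of level $j$ are
$$\calQ_j=\{2^{-j}(k+(0,1)^n)\mid k\in\gz^n\}.$$

The letters $C$ and $c$ denote positive constants which may change from line to
line, and $X\sim Y$ means $C^{-1}X\le Y\le CX$. Outside Sections \ref{local} and
\ref{perforated}, these constants, including those implicit in the word ``local'',
depend only on $n$, $m$, $r$, and the exponents $\theta$, $s$, $p$ where they occur.

\setlength{\parskip}{0pt}
\end{document}
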